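# Forward-looking subsidies for forest pest management across public and private land

Claude

*Autonomous unpublished manuscript*

**Abstract.** Treating a private tree against a pest also protects its neighbors, so cities have reason to subsidize treatment. Tilman and Haight derived the optimal subsidy when owner values are uniformly distributed and the municipality looks one treatment period ahead. We remove both restrictions and allow arbitrary subsidy schemes. In their model of pest dynamics, an optimal policy exists for every bounded distribution of values. When the distribution has a bounded density, the policy follows a generalization of their formula with shadow prices. We determine the optimal long-run payoff exactly. Above the tree value at which saving as many trees as possible becomes optimal, we also find the next term as the discount rate $\rho$ tends to zero. Either steady treatment is the cheapest way to contain the pest, and this term is an explicit multiple of $\log(1/\rho)$, or pulsed treatment is cheaper, and it has order $\rho^{-1/2}$. For emerald ash borer, the static rule earns less than 44% of the optimal long-run payoff.

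Cities depend on trees that they do not own. When a pest arrives, each owner weighs the price of treatment against the risk to one tree, while the municipality must consider the whole canopy over many decades. A subsidy program has to bridge both gaps.

Dynamic models have been used to study emerald ash borer (EAB) control across jurisdictions (Kovacs et al., 2014) and bargaining between municipalities (Cobourn et al., 2019). The closest work is that of Tilman and Haight (2024), henceforth TH. They solve a static subsidy game with imperfect health assessment and simulate the resulting rule in an epidemiological model. They do not optimize within that model, and we know of no later work that does.

Several ideas come from other fields. The optimality of posted prices is due to Myerson (1981) and Riley and Zeckhauser (1983), and Kang and Watt (2026) study subsidies that recipients can top up privately. Policies that hold an epidemic's reproduction number near one appear in Collard et al. (2020), after a phase of suppression, and in Farboodi et al. (2021). For two-dimensional positive linear systems, constant controls attain the maximal growth rate (Gurvits et al., 2007; Calvez et al., 2014). Our Lemma 1 is a relative of that result which accounts for control costs.

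We ask three questions. Can a more elaborate scheme improve on a posted subsidy? Which subsidy is optimal when the municipality anticipates the outbreak? How much does that foresight gain? Theorem 1 answers the first by a standard argument. Theorems 2–4, our main contribution, answer the other two.

## Subsidies for a single private tree

**Value of treatment.** A tree is healthy, infested or dead ($h,i,d$). A tree in state $\phi$ receives assessment $\sigma\in\{\hat h,\hat i,\hat d\}$ with probability $P(\sigma\mid\phi)$. Treatment costs $c$, lasts $\tau^*$ years and raises perceived survival by $k>0$. It is worth $B$ to the municipality and $k\Delta_o$ to the owner, whose private value $\Delta_o$ has distribution $F$ on $[0,b]$. Under a subsidy $s$ the owner pays $c-s$. For $F$ uniform on $[a,b]$, the result of TH can be written

$$
s^*=\begin{cases}\left[\min\{c-ak,\ \tfrac12(B+c-bk)\}\right]^+ & B>c-bk,\\ 0&\text{otherwise.}\end{cases}\tag{1}
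$$

They take $B=\Delta_m(k+l)$, where $\Delta_m$ is the social value of an avoided death and $l$ estimates deaths avoided among other trees. Public trees, with value $\Delta'_m$, are treated when $\Delta'_m(k+l)\ge c$. We call this pair of prescriptions the *static rule*.

**Subsidy schemes.** A *scheme* is a compact menu of options $(x,y)$, where $x$ is the probability of treatment and $y$ the owner's expected payment. The municipality pays $cx-y$. Owners may decline, so the menu contains $(0,0)$. They may buy privately, so with $(x,y)$ it contains $(1,y+c(1-x))$. The municipality resolves ties. Posted subsidies produce the following pairs of treatment probability, or *coverage*, and outlay:

$$
\mathcal O(k)=\{(q,sq):0\le s\le c,\ \ P(k\Delta_o>c-s)\le q\le P(k\Delta_o\ge c-s)\}.
$$

**Theorem 1.** *For every $F$, the coverage of any scheme is attained at no greater outlay by a lottery over two posted subsidies. For every $B$, a single posted subsidy is optimal among all schemes. If $F$ has no atoms, it is any*

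$$
s^*\in\arg\max_{0\le s\le c}\ (B-s)\left[1-F\big((c-s)/k\big)\right].\tag{2}
$$

*For uniform $F$, the optimal coverage and outlay are unique and are given by (1).*

All proofs are in the Supplementary Material.

## Subsidies under pest dynamics

**Pest spread.** Municipal and private trees, $j\in\{m,o\}$, make up fractions $N_j=H_j+I_j+D_j$ of the forest. Let $I=I_m+I_o$, and let $S_j=H_j+I_j$ count living trees. We write $H=(H_m,H_o)$ and $S=(S_m,S_o)$, with $|\cdot|$ the $\ell^1$ norm. Coverage $q=(q_{j\sigma})\in[0,1]^6$ gives treatment probabilities $P_{j\phi}=\sum_\sigma P(\sigma\mid\phi)q_{j\sigma}$. The model of TH is

$$
\begin{aligned}
\dot H_j&=-\beta(1-\epsilon_hP_{jh})H_jI+\alpha\epsilon_iP_{ji}I_j,\\
\dot I_j&=\beta(1-\epsilon_hP_{jh})H_jI-d_jI_j,\qquad d_j=\gamma+(\alpha-\gamma)\epsilon_iP_{ji}.
\end{aligned}\tag{3}
$$

Here $\beta,\gamma,\alpha>0$ are the spread, mortality and recovery rates, and $\epsilon_h,\epsilon_i$ measure treatment effectiveness. We assume $0<\epsilon_h,\epsilon_i<1$, all $P(\sigma\mid h)>0$, and $H_j(0),I_j(0)>0$, as in their case study.

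**Owner behavior.** As in TH, owners are myopic and have value distribution $F$ in every assessed class at every time. They perceive

$$
k_\sigma=P(h\mid\sigma)(\mu_{uh}-\mu_{th})+P(i\mid\sigma)(\mu_{ui}-\mu_{ti}).
$$

Here $\mu_{u\phi}$ is the chance of death within $\tau^*$ years, starting from $\phi$, in the chain $h\to i\to d$ with constant rates $\beta I$ and $\gamma$. For $\mu_{t\phi}$ these rates are multiplied by $1-\epsilon_h$ and $1-\epsilon_i$. Thus $k_\sigma$ is smooth, positive and $O(I)$. The term $l_\sigma$ of TH has the same form, with onward infestations in place of deaths, and is also $O(I)$.

**Objective function.** Let $n_{j\sigma}=P(\sigma\mid h)H_j+P(\sigma\mid i)I_j+P(\sigma\mid d)D_j$. Following the accounting in the supplement of TH, the annual payoff is

$$
u=v|S|-\sum_jw_j\dot D_j-\frac1{\tau^*}\sum_\sigma\big(c\,n_{m\sigma}q_{m\sigma}+n_{o\sigma}E_\sigma\big).
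$$

Here $v\ge0$ is the annual value of a living tree, $w_j\ge0$ is the cost of a death, and $E_\sigma$ is the outlay per private tree. By Theorem 1 we may define a *policy* as a measurable choice of $q_{m\sigma}(t)\in[0,1]$ and $(q_{o\sigma}(t),E_\sigma(t))\in\operatorname{conv}\mathcal O(k_\sigma)$. Put

$$
V_\rho=\sup\int_0^\infty e^{-\rho t}u\,dt .
$$

**Theorem 2.** *For every $F$ and $\rho>0$ an optimal policy exists. If $F$ has a bounded density, every optimal policy has shadow prices $\psi^H_j,\psi^I_j$ that satisfy the adjoint inclusion (10), with $\psi_j^H$ and $I_j\psi_j^I$ bounded, for which the following holds. Define*

$$
B_{j\sigma}=\frac{\tau^*}{n_{j\sigma}}\Big\{\beta\epsilon_hP(\sigma\mid h)H_jI(\psi^H_j-\psi^I_j)+\epsilon_iP(\sigma\mid i)I_j\big[\alpha(\psi^H_j-\psi^I_j)+\gamma(\psi^I_j+w_j)\big]\Big\}.\tag{4}
$$

*At almost every time, each subsidy offered to class $\sigma$ solves (2) with $k=k_\sigma$ and $B=B_{o\sigma}$. Public trees are treated if $B_{m\sigma}>c$ and untreated if $B_{m\sigma}<c$.*

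For uniform values, formula (1) is therefore exactly optimal in the dynamic problem once $\Delta_m(k+l)$ is replaced by (4).

## Containment of the pest

**Cost of containment.** When the pest is rare, constant coverage $q$ has annual cost

$$
\kappa(q,S)=\frac c{\tau^*}\sum_j\big[P_{jh}S_j+P_{jd}(N_j-S_j)\big].
$$

The pest then grows at rate $g(q,S)$, the largest eigenvalue of

$$
\begin{pmatrix}r_m-d_m&r_m\\ r_o&r_o-d_o\end{pmatrix},\qquad r_j=\beta(1-\epsilon_hP_{jh})S_j .
$$

Let $K(S)$ be the least average of $\kappa$ over mixtures of two coverages whose average $g$ is at most zero, with $K=\infty$ if there are none. Equivalently,

$$
K(S)=\sup_{\Lambda\ge0}K_\Lambda(S),\qquad K_\Lambda(S)=\min_q\,[\kappa(q,S)+\Lambda g(q,S)].\tag{5}
$$

We call a maximizing $\Lambda$ a *multiplier* at $S$. Containment is *steady* at $S$ if a single coverage attains $K(S)$.

**Long-run value.** Let $\Omega$ be the compact set of $S$ such that the pest-free state with $H=S$ is a limit of states reachable by policies.

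**Theorem 3.** *For every $F$ and $v$,*

$$
\lim_{\rho\to0}\rho V_\rho=M:=\max_{S\in\Omega}\,\big[v|S|-K(S)\big],\tag{6}
$$

*and $M$ is the supremum of long-run average payoffs. Under the static rule, at most a fraction $\gamma/\beta$ of trees survives, and the long-run average payoff is at most $v\gamma/\beta$.*

**Steady or pulsed treatment.** Under full treatment, $q=\mathbf 1$, the relevant rates are

$$
\bar\beta=\beta(1-\epsilon_h),\qquad\bar\gamma=\gamma(1-\epsilon_i),\qquad\bar d=\bar\gamma+\alpha\epsilon_i,\qquad\nu=\bar d-\bar\beta .
$$

Let $S^*$ be the limit of $S$ under full treatment from time zero. We now assume

$$
\alpha\ge\gamma,\qquad\nu>0,\qquad\beta|S^*|>\gamma.\tag{7}
$$

In words, treatment does not prolong infestation, full treatment suppresses the pest, and the pest would return without treatment.

Write $K^*=K(S^*)$, let $\Lambda^*$ be the largest multiplier at $S^*$, and set

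$$
\bar\Lambda=\frac{c/\tau^*-K^*}{\bar d-\bar\beta|S^*|},\qquad
\Gamma=\frac{\bar d}{\nu}\,e^{\bar\beta(\nu+\bar\gamma)/\nu^2},\qquad
v_1=\Gamma\Big(\frac c{\tau^*}+\frac{\bar\Lambda\beta|S^*|}{\min_jS_j^*}\Big).
$$

Let $v_0$ be the least $v\ge0$ at which $S^*$ attains the maximum in (6).

**Theorem 4.** *Assume (7). Then $v_0\le v_1$. For every $F$ and every $v>v_0$ we have $M=v|S^*|-K^*$, and the following holds as $\rho\to0$.*

*(i) If containment is steady at $S^*$, then*

$$
V_\rho=\frac M\rho-(\bar\Lambda+\Lambda^*)\log\frac1\rho+O(1).
$$

*Every optimal policy holds prevalence at order $\rho^2$, in the sense that $\rho\int_0^\infty e^{-\rho t}\,|\log(I/\rho^2)|\,dt=O(1)$.*

*(ii) Otherwise, $M/\rho-V_\rho$ lies between two positive multiples of $\rho^{-1/2}$.*

*Both cases occur.*

The proof constructs policies that attain these bounds. In case (i), the municipality treats every tree until $I$ has order $\rho$. It then lowers $I$ to order $\rho^2$ at cost $\Lambda^*$ per unit of $\log I$, and afterwards holds growth near zero. In case (ii), it alternates two coverages with period $\rho^{-1/2}$.

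With $M=v|S^*|-K^*$ and $v>v_1$, parts (i) and (ii) do not require myopic owners. They hold for any owners who accept free treatment and never pay more than a fixed multiple of $I$.

## Emerald ash borer case study

TH use $\beta=\alpha=1$, $\gamma=0.3$, $\epsilon_h=0.97$, $\epsilon_i=0.5$, $c=250$ and $\tau^*=3$. Ownership shares are $N=(0.4,0.6)$. We start with 1% of each class infested and the rest healthy. Assessments $(\hat h,\hat i,\hat d)$ have probabilities $(0.89,0.10,0.01)$ for healthy trees and $(0.49,0.50,0.01)$ for infested trees. They place the three-year tree value $3v$ between \$375 and \$1500.

The cheapest way to contain EAB in an intact forest is to treat all trees assessed as infested or dying, and about 40% of those assessed as healthy. This costs \$38.90 per tree per year. Supplementary Section 6 shows that

$$
|S^*|\ge0.9975,\qquad 38.5\le K^*\le39.2,\qquad v_1<300 .
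$$

Theorem 4 therefore applies whenever $3v\ge900$. For every $v$, Theorem 3 gives $M\ge0.9975v-39.2$, against at most $0.3v$ for the static rule.

| Three-year tree value | Optimal long-run annual payoff | Static rule | Ratio |
|---|---|---|---|
| \$375 | at least \$85.4 | at most \$37.5 | below 0.44 |
| \$1150 | at least \$343 | at most \$115 | below 0.34 |

The bound on the ratio decreases in $v$. For other pests the ratio can be arbitrarily small: take $\beta$ and $v$ large with $\bar\beta$ fixed.

## Discussion

Foresight leaves the form of the subsidy unchanged, but alters the value placed on treatment. The static rule withdraws support below a fixed prevalence, so the pest persists and steadily removes hosts. This is consistent with the mortality TH observed in their 250-year simulations. A patient municipality keeps paying at far lower prevalence, where owners contribute almost nothing.

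Some questions remain open. We do not determine the second-order term for $v\le v_0$. Lemma 1 relies on there being two ownership classes. The case study compares long-run averages, and we have not computed the gap at particular discount rates. Finally, the model is deterministic and so excludes local extinction of the pest.

# Supplementary Material

Positive constants $C$ and $c_0$, and those implied by $O(\cdot)$, may change from line to line. They depend on the parameters and initial state, but not on the policy or time. Outside Section 2.3 they do not depend on $\rho$.

## 1 The static game

We prove Theorem 1. For $w\ge0$, let $U(w)=\max(wx-y)$ over the menu, and let $(x(w),y(w))$ be the expected choice of an owner with $k\Delta_o=w$. The function $U$ is convex, $U(0)\ge0$, and $x(w)$ is a subgradient, so $x$ is nondecreasing. Private purchase forces $x(w)=1$ for $w>c$.

For $\xi\in(0,1]$, the set $\{w:x(w)\ge\xi\}$ is therefore a ray with endpoint $p_\xi\in[0,c]$. Moreover,

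$$
y(w)=wx(w)-U(0)-\int_0^wx\ \le\ \int_0^1p_\xi\,1\{x(w)\ge\xi\}\,d\xi .
$$

Posting the subsidy $c-p_\xi$, with $\xi$ uniform, gives the same coverage at no greater outlay.

The resulting pair lies in the convex hull of the compact planar set $\mathcal O(k)$. The point of that hull with the same coverage and least outlay is on the boundary, so it mixes at most two points of $\mathcal O(k)$. The linear payoff $Bq-E$ is maximized on $\mathcal O(k)$ itself, which gives (2).

For uniform $F$, the best payoff at coverage $q$ is $q[B-c+kb-k(b-a)q]$, where $q$ ranges from its unsubsidized level to one. This is strictly concave, and maximizing it gives (1). ∎

## 2 The dynamic game

### 2.1 Basic bounds

Consider any measurable coverage path $q(t)$. Since $\dot S_j\le-\bar\gamma I_j$, the vector $S$ converges and $\int_0^\infty I\le1/\bar\gamma$. As $I$ is Lipschitz, $I\to0$. Both $H$ and $S$ stay in the box

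$$
\mathcal S=\prod_j\,[H_j(0)e^{-\beta/\bar\gamma},\,N_j].
$$

Put $\zeta=\log(I_m/I_o)$. For fixed $S'\in\mathcal S$, evaluate $r_j$ at $S'$ and define

$$
g_m=r_m(1+e^{-\zeta})-d_m,\qquad g_o=r_o(1+e^{\zeta})-d_o .
$$

With $S'=H(t)$ we have $\dot\zeta=g_m-g_o$. The $r_j$ are bounded above and away from zero, so $\zeta$ stays in a fixed compact interval $\mathcal J$ and is uniformly Lipschitz. Hence

$$
\dot I_j/I_j=g_j+O(|H-S'|).\tag{8}
$$

No owner pays more than $bk_\sigma=O(I)$, so every policy satisfies

$$
u=v|S|-\kappa(q,S)+O(I).\tag{9}
$$

Full treatment is always available. When $I$ is small, $bk_\sigma<c$, and every coverage is available through a lottery between $s=0$ and $s=c$.

### 2.2 Existence

By Fatou's lemma, $k\mapsto\mathcal O(k)$ has closed graph. The set of feasible state velocities and payoffs is thus bounded, convex, compact and upper semicontinuous in the state. Solutions of such a differential inclusion form a compact set under locally uniform convergence (Aubin and Cellina, 1984, Chapter 2). Measurable selection recovers a policy from each solution. Since $u$ is bounded and $\rho>0$, a maximizing sequence has an optimal limit point.

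### 2.3 Shadow prices

Let $F$ have a bounded density, and put $Q=1-F$. Describe a subsidy by a threshold $\theta\in[0,b]$, with $s=(c-k_\sigma\theta)^+$. Its coverage is $Q(\min\{\theta,c/k_\sigma\})$ and its outlay is $(c-k_\sigma\theta)^+Q(\theta)$. Both are Lipschitz in the state, uniformly in $\theta$.

An optimal policy uses the least outlay for its coverage. We may therefore take the control to be public coverage together with a lottery over two thresholds for each $\sigma$. With this control held fixed, the adjoint inclusion is

$$
\rho\psi-\dot\psi\in\partial\mathcal H,\qquad\mathcal H=u+\sum_j(\psi_j^H\dot H_j+\psi_j^I\dot I_j),\tag{10}
$$

where $\partial$ is the Clarke gradient in the state.

We use the following case of the maximum principle (Clarke, 2013, Theorem 22.26). Consider a finite horizon, a free endpoint and a Lipschitz terminal payoff. Suppose the data are continuous in a compact control and Lipschitz in the state, uniformly in the control. Then an optimal control maximizes $\mathcal H$ almost everywhere, for a solution of (10) whose terminal value lies in the Clarke gradient of the terminal payoff.

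To reach an infinite horizon, we show that discounting eventually dominates the growth of perturbations, in the spirit of Aubin and Clarke (1979). Use coordinates $\xi=(H_j,\log I_j)_j$ and the norm

$$
\|\delta\xi\|=\eta^{-1/2}\max_j|\delta H_j|+\max_j|\delta\log I_j| .
$$

Along the optimal path $\xi^*$ we have $I\le\eta$ after some time $T_0$. For small $\eta$, coverage is then independent of the state within distance one of $\xi^*$, and $u$ has bounded gradient there.

In this region the derivatives of $\dot H$ are $O(\eta)$. The derivatives of $(\dot I_j/I_j)_j$ in $H$ are $O(1)$. Its derivatives in $(\log I_j)_j$ form a matrix with zero row sums and nonnegative off-diagonal entries, which does not expand the maximum norm. Perturbations therefore grow at rate at most $C\sqrt\eta$. Choose $\eta$ so that this is at most $\rho/2$.

Perturb the state at time $T\ge T_0$ by a distance $\delta\le1$, and keep the control. The distance is at most $\delta e^{\rho(t-T)/2}$ until this bound reaches one, when the discount factor is $\delta^2$. The continuation payoff thus changes by at most $C\delta$, uniformly in $T$. For $\delta>1$ the same bound follows because $u$ is bounded. Hence $\xi^*$ is optimal on $[0,T]$ with terminal payoff $-C\|\xi(T)-\xi^*(T)\|$.

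The maximum principle gives adjoints whose terminal values are bounded uniformly in $T$. Backward in time on $[T_0,T]$, their equation contracts at rate $\rho/2$ in the dual norm and has bounded forcing. With Gronwall's inequality on $[0,T_0]$, they are uniformly bounded and Lipschitz.

Take a locally uniform limit as $T\to\infty$. The maximum condition passes to the limit, as does the inclusion, because Clarke gradients are closed and convex. In the original coordinates we obtain (10), with $\psi_j^H$ and $I_j\psi_j^I$ bounded.

By (3), the part of $\tau^*\mathcal H$ that depends on the control is

$$
\sum_\sigma\big[n_{m\sigma}(B_{m\sigma}-c)q_{m\sigma}+n_{o\sigma}(B_{o\sigma}q_{o\sigma}-E_\sigma)\big].
$$

Maximizing each term proves Theorem 2. ∎

## 3 Cost of containment

### 3.1 Two estimates

Fix $S'\in\mathcal S$, and let $\pi(q)$ be the positive normalized left eigenvector for $g(q,S')$. Multiplying by $\pi$ shows that $g$ is an average of $g_m$ and $g_o$ with positive weights. Consequently,

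$$
\Theta_\Lambda(\zeta):=\min_q\big[\kappa(q,S')+\Lambda\max(g_m,g_o)\big]\ \ge\ K_\Lambda(S').
$$

**Lemma 1.** *Let $\Lambda\ge0$. Along every coverage path there is a function $\chi(t)\ge\Theta_\Lambda(\zeta(t))$ such that, for all $s<t$,*

$$
\int_s^t\kappa(q,S')=\int_s^t\chi+\Lambda\log\frac{I(s)}{I(t)}+\Lambda\,O\Big(1+\int_s^t|H-S'|\Big).
$$

*Proof.* For fixed $\zeta$, the functions $\kappa,g_m,g_o$ are affine in $q$. By the minimax theorem, some $p(\zeta)\in[0,1]$ satisfies

$$
\kappa+\Lambda[pg_m+(1-p)g_o]\ge\Theta_\Lambda(\zeta)\quad\text{for all }q .
$$

The least such $p$ is a Borel function of $\zeta$. Let $\chi$ be the left side along the path, and put $\Psi=\log I_o+\int_0^\zeta p$. Then $\Psi=\log I+O(1)$. By (8), $\dot\Psi=pg_m+(1-p)g_o+O(|H-S'|)$ almost everywhere. Integration gives the claim. ∎

**Lemma 2.** *If $q$ is piecewise smooth, with total variation $\operatorname{Var}q$ on $[s,t]$, then*

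$$
\log\frac{I(t)}{I(s)}\le\int_s^tg(q,S')+C\big(1+\operatorname{Var}q+(t-s)|S(s)-S'|\big).
$$

*Proof.* Put $J=\pi_mI_m+\pi_oI_o$, which is comparable to $I$. For constant $q$,

$$
\dot J=gJ+\beta I\sum_j\pi_j(1-\epsilon_hP_{jh})(H_j-S'_j).\tag{11}
$$

After time $s$ we have $H_j\le S_j(s)$. Since $\pi$ is smooth and positive, changes in $q$ add at most $C\operatorname{Var}q$ to $\log J$. ∎

### 3.2 Duality and dependence on the forest

The minimax theorem, applied to the convex hull of the compact planar set $\{(\kappa(q,S),g(q,S))\}$, gives (5). A minimizer lies on the boundary of the hull, so two coverages suffice. If $K$ is finite and containment is not steady, these satisfy $g(q^1)<0<g(q^2)$.

If $\Lambda$ is a multiplier at $S$, then

$$
K(S)-K(S')\le\frac c{\tau^*}|S-S'|+\Lambda\beta|S|\max_j(1-S_j'/S_j)^+.\tag{12}
$$

To see this, use $K(S')\ge K_\Lambda(S')$. The first term bounds the change in $\kappa$. Since $g$ increases in $S$, it remains to bound the derivative of $g(q,\theta S)$ in $\theta$. The eigenvalue equation says that the positive numbers $y_j=\theta r_j/(g+d_j)$ sum to one. Implicit differentiation and Jensen's inequality give

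$$
\theta\frac{dg}{d\theta}=\Big(\sum_j\frac{y_j}{g+d_j}\Big)^{-1}\le\sum_jy_j(g+d_j)\le\theta\beta|S|,
$$

which proves (12).

## 4 Long-run value

We prove Theorem 3.

**Upper bound.** Let $M_A=\max_\Omega[v|S|-\max_{\Lambda\le A}K_\Lambda(S)]$. The functions maximized are continuous and decrease in $A$. By compactness, $M_A\downarrow M$ and the maximum in (6) is attained.

Fix $A$ and $\delta>0$, and let $T$ be large. Starting from $t_0=0$, let $t_{n+1}$ be the first time at which $\int_{t_n}^tI\ge\delta$ and $I(t)\ge\delta/T$, truncated at $T$. There are $O(1+1/\delta)$ blocks. Each begins with $I\ge\delta/T$ and has $\int I\le2\delta$.

Blocks shorter than $\sqrt T$ contribute $o(T)$. A longer block contains a time with $I\le2\delta/\sqrt T$. For large $T$, compactness then places $S$ within $O(\delta)$ of a single $S'\in\Omega$ throughout that block.

Apply (9) and Lemma 1 with the best $\Lambda\le A$ for $S'$. The payoff on the block is at most its length times $M_A+C(1+A)\delta$, plus $C(1+A)\log(T/\delta)$. Let $T\to\infty$, then $\delta\to0$, then $A\to\infty$. Uniformly over policies,

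$$
\int_0^Tu\le(M+o(1))T .
$$

In particular $M$ is finite, since $u$ is bounded.

**Lower bound.** Let $S'$ attain $M$. Follow a policy to a state with $|S-S'|+I\le\delta$.

If containment is steady at $S'$, switch to a coverage that attains $K(S')$. Let $X$ be the integral of $I$ since the switch. Because $\dot S_j\le-\bar\gamma I_j$, equation (11) gives $\dot J\le(C\delta-c_0X)I$. Therefore

$$
0\le J\le C\delta(1+X)-c_0X^2/2 .
$$

It follows that $X=O(\sqrt\delta)$ and $I=O(\delta)$ forever. The coverage remains available, and the average payoff is $M-O(\sqrt\delta)$.

Otherwise, shift a weight $\varepsilon$ from $q^2$ to $q^1$, making the mean growth negative. Alternate the two coverages in these proportions with a long fixed period. For small $\delta$, Lemma 2 shows that $I$ is at most a multiple of $\delta$ and decays exponentially. Letting $\delta\to0$ gives average payoffs of at least $M-O(\varepsilon)$.

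Both bounds transfer to $\rho V_\rho$ through the identity

$$
\int_0^\infty e^{-\rho t}u\,dt=\mathbb E\int_0^Tu\,dt,\tag{13}
$$

where $\mathbb E$ averages over $T$ with density $\rho e^{-\rho T}$.

**The static rule.** Since $I\to0$, both $k_\sigma$ and $l_\sigma$ tend to zero, so eventually no tree is treated. From then on $\dot I=(\beta|H|-\gamma)I$. This is compatible with $0<I\to0$ only if $\lim|S|\le\gamma/\beta$. ∎

## 5 Steady and pulsed treatment

We prove Theorem 4. We have $K_0=0$ and $K_\Lambda\le c/\tau^*-\Lambda\nu$, so multipliers exist and are uniformly bounded. By (12), $K$ is Lipschitz on $\mathcal S$. The last inequality in (7) gives $K^*>0$, and hence $\Lambda^*>0$. Taking $q=\mathbf 1$ in (5) gives $\Lambda^*\le\bar\Lambda$.

### 5.1 Trees that can still be saved

Let $Y$ be the limit of $S$ under full treatment from the current state, and put $Z=|S^*|-|Y|$. Under full treatment $\dot I\le-\nu I$, so the remaining integral $X$ of $I$ is at most $I/\nu$. Thus $|S-Y|+|H-Y|=O(I)$.

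Write $\mathbf I=(I_m,I_o)$. The difference between two full-treatment paths satisfies

$$
\tfrac d{dt}|\Delta S|\le\bar\gamma|\Delta\mathbf I|,\qquad
\tfrac d{dt}|\Delta\mathbf I|\le-\nu|\Delta\mathbf I|+\bar\beta I|\Delta S| .
$$

Gronwall's inequality gives

$$
|\Delta Y|\le e^{\bar\beta\bar\gamma/\nu^2}\big(|\Delta S|+\bar\gamma|\Delta\mathbf I|/\nu\big).
$$

Along an arbitrary coverage path, define the shortfalls

$$
f_h=\beta\epsilon_hI\sum_j(1-P_{jh})H_j,\qquad f_i=\epsilon_i\sum_j(1-P_{ji})I_j .
$$

Relative to full treatment, the velocity of $S$ is lower by a total of $\gamma f_i$, and that of $\mathbf I$ is higher by a total of $f_h+(\alpha-\gamma)f_i$. Since $Y$ is constant under full treatment,

$$
|\dot Y|\le\nu^{-1}e^{\bar\beta\bar\gamma/\nu^2}\big[\bar\gamma f_h+\gamma(\alpha-\bar\beta)f_i\big].
$$

Integrating the equations for $|H|$ and $|S|$ under full treatment gives

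$$
|Y|=\frac{\alpha\epsilon_i}{\bar\beta}+\Big(|H|-\frac{\alpha\epsilon_i}{\bar\beta}\Big)e^{-\bar\beta X}=|S|-\bar\gamma X .
$$

Differentiating both expressions along the path and eliminating $\dot X$ yields

$$
\dot Z=\frac{e^{-\bar\beta X}}{\bar d-\bar\beta|Y|}\big[\bar\gamma f_h+\gamma(\alpha-\bar\beta|H|)f_i\big].
$$

Since $\alpha\ge\bar d>\bar\beta$ and every $P(\sigma\mid h)>0$, we obtain

$$
|\dot Y|\le\Gamma\dot Z,\qquad c_0I|\mathbf 1-q|\le\dot Z\le CI,\qquad\dot I\le-\nu I+C\dot Z.\tag{14}
$$

Thus $Z$ is nondecreasing from zero, and $|Y-S^*|\le\Gamma Z$. By (12), $K^*-K(Y)\le v_1Z$. The set $\Omega$ is the closure of the values of $Y$ at reachable states, so $v_0\le v_1$.

For $v>v_0$, it follows that $M=v|S^*|-K^*$ and $v|Y|-K(Y)\le M-(v-v_0)Z$. With (9), this gives

$$
M-u\ge(v-v_0)Z+G-CI,\qquad G:=\kappa(q,Y)-K(Y).\tag{15}
$$

If $\Lambda$ is a multiplier at $S'$, Lemma 1 gives

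$$
\int_s^tG\ge\Lambda\log\frac{I(s)}{I(t)}-C-C\int_s^t|Y-S'|.\tag{16}
$$

### 5.2 A loss that no policy avoids

For any policy, put $R=\int_0^\infty e^{-\rho t}(M-u)\,dt$ and $\mathcal Z=\int_0^\infty e^{-\rho t}Z\,dt$. We show that, for small $\rho$,

$$
R\ge(\bar\Lambda+\Lambda^*)\log\frac1\rho+\frac{v-v_0}2\,\mathcal Z-C.\tag{17}
$$

Fix $\varepsilon\in(0,1)$, take $\rho$ small in terms of $\varepsilon$, and fix $T$. Only constants written $C_\varepsilon$ depend on $\varepsilon$. Define

$$
z=\rho+Z(T),\quad\ell=\frac{\rho z}\varepsilon,\quad\delta=\frac{\varepsilon z}{1+\rho T},\quad\ell'=\frac{\rho\delta}{1+\rho T},\quad\Xi=\log^+\frac{I(T)}{\rho z}.
$$

By (14),

$$
I(t)\le e^{-\nu t}+\tilde I(t),\qquad\tilde I(t)=C\int_0^te^{-\nu(t-s)}\dot Z(s)\,ds .
$$

Since $\int_0^T\tilde I\le Cz$, the time in $[0,T]$ with $I>\ell$ is at most

$$
C\log(1/\rho)+Cz/\ell\le C\varepsilon/\rho.\tag{18}
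$$

All stopping times below are truncated at $T$.

**Stage 1.** Let $t_0$ be the first time with $I\le z$. On $[0,t_0]$, (14) gives $\int|\mathbf 1-q|\le C$. Also $\int Z\le\int I\le C$. Hence

$$
\int_0^{t_0}G=(c/\tau^*-K^*)t_0+O(1),\qquad\log I(t_0)=-(\bar d-\bar\beta|S^*|)t_0+O(1).
$$

Thus $\int_0^{t_0}G=\bar\Lambda\log(1/I(t_0))+O(1)$.

**Stage 2.** Let $t_1$ be the first time with $I\le\ell$. By (16) with $S'=S^*$, and by (18),

$$
\int_{t_0}^{t_1}G\ge\Lambda^*\log\frac{I(t_0)}{I(t_1)}-C-C\varepsilon z/\rho .
$$

We have $I(t_0)\le ze^\Xi$ and $I(t_1)\le\ell e^\Xi$. Since $\bar\Lambda\ge\Lambda^*$ and $\log(z/\rho)\le\varepsilon z/\rho+C_\varepsilon$, the two stages give

$$
\int_0^{t_1}G\ge(\bar\Lambda+\Lambda^*)\log(1/\rho)-C\varepsilon z/\rho-C\Xi-C_\varepsilon .
$$

**Stage 3.** If $t_1<T$, then $I(t_1)=\ell$. For $n\ge1$, let $t_{n+1}$ be the first time with $Z-Z(t_n)\ge\delta$ and $\ell'\le I\le\ell$. There are at most $2(1+\rho T)/\varepsilon$ such blocks. Apply (16) on each, with $S'=Y(t_n)$.

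Once $Z$ has risen by $\delta$ within a block, continuity keeps $I$ either below $\ell'$ or above $\ell$ until the block ends. Since $\dot Z\le CI$ and $\ell'T\le\delta$, we have $|Y-Y(t_n)|\le C\delta$ except when $I>\ell$. At those times it is at most $Cz$. By (18), the integral errors in (16) total at most $C\varepsilon z/\rho$.

Each logarithm in (16) is at least $-\log(\ell/\ell')$, with a further $-\Xi$ in the last block. Combining the stages,

$$
\int_0^TG\ge(\bar\Lambda+\Lambda^*)\log\frac1\rho-C\varepsilon\frac z\rho-C\Xi-C_\varepsilon(1+\rho T)^2 .
$$

**Averaging.** Average over $T$ as in (13). We have $\mathbb E\int_0^TZ=\mathcal Z$ and $\mathbb E[z/\rho]=1+\mathcal Z$. Also,

$$
\Xi\le\log(1+e^{-\nu T}/\rho^2)+\tilde I(T)/(\rho z).
$$

The first term has bounded mean. Because $Z$ is nondecreasing, the second has mean at most

$$
C\int_0^\infty e^{-\rho s}\frac{\dot Z(s)}{\rho+Z(s)}\,ds=C\,\mathbb E\log(z/\rho)\le C\varepsilon\mathcal Z+C_\varepsilon .
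$$

Choosing $\varepsilon$ small and using (15) proves (17).

### 5.3 Steady containment

In this section and the next, $\kappa$ and $g$ are evaluated at $S^*$. Put $\mathcal L=\kappa+\Lambda^*g-K^*\ge0$. Every partial derivative of $g$ in $q$ is negative, because $\alpha\ge\gamma$ and $P(\sigma\mid h)>0$.

**A path for cheap suppression.** We first find a smooth path $\tilde q(t)$, $t\ge0$, of finite variation with

$$
g(\tilde q(t))\le-c_0(1+t)^{-2/3},\qquad\int_0^\infty\mathcal L(\tilde q)\,dt<\infty.\tag{19}
$$

As $\Lambda^*$ is the largest multiplier, for every $\varepsilon>0$ some $q_\varepsilon$ has $\mathcal L+\varepsilon g<0$. In particular $g(q_\varepsilon)<0$. A limit point $q'$, as $\varepsilon\to0$, has $\mathcal L(q')=0$ and $g(q')\le0$. If $g(q')<0$, take $\tilde q=q'$.

Suppose $g(q')=0$. We claim that some coordinate direction $e$ pointing into the cube has $\partial_e\mathcal L=0$ and $\partial_eg<0$. Otherwise, for some $\varepsilon_0>0$, all such directions have $\partial_e(\mathcal L+\varepsilon_0g)>0$. Then $q'$ is a local minimum of $\mathcal L+\varepsilon_0g$ with value zero. But this function is negative at $q_\varepsilon$ for $\varepsilon<\varepsilon_0$, a contradiction.

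For small $s_0>0$, the path $\tilde q=q'+s_0(1+t)^{-2/3}e$ has $\mathcal L=O((1+t)^{-4/3})$ and satisfies (19).

**The policy.** There are three phases.

1. Treat fully for time $\log(1/\rho)/|g(\mathbf 1)|$. Here $\dot I/I=g(\mathbf 1)+O(I)$, so the phase ends with $I+|S-S^*|=O(\rho)$. The integral of $M-u$ is $\bar\Lambda\log(1/\rho)+O(1)$.

2. Follow $\tilde q$ until $\int g=\log\rho$, which takes time $O(\log^3(1/\rho))$. By Lemma 2, $I\le C\rho e^{-c_0t^{1/3}}$ at time $t$ into this phase, and $I=O(\rho^2)$ at its end. Thus $|S-S^*|$ remains $O(\rho)$. By (19), the integral of $M-u$ is $\Lambda^*\log(1/\rho)+O(1)$.

3. Let $q^\circ$ attain $K^*$. Since $\mathcal L\ge0$, we have $g(q^\circ)=0$. Use $q^\circ+A\rho(\mathbf 1-q^\circ)$ forever, with $A$ a large constant. Lemma 2 gives $I\le C\rho^2e^{-\rho t}$ at time $t$ into this phase. Hence $|S-S^*|$ and $M-u$ are $O(\rho)$.

Phases 2 and 3 are available because $I$ is small. Discounting changes the first two integrals by $o(1)$. Therefore $R\le(\bar\Lambda+\Lambda^*)\log(1/\rho)+C$, which matches (17).

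**Prevalence.** For an optimal policy, (17) now gives $\mathcal Z=O(1)$. Thus

$$
\mathbb E\log^+(I(T)/\rho^2)\le\mathbb E\,\Xi+\mathbb E\log(z/\rho)=O(1).
$$

Stage 1, followed by (16) on $[t_0,T]$ with $S'=S^*$, gives

$$
R\ge(\bar\Lambda-\Lambda^*)\log(1/\rho)+\Lambda^*\,\mathbb E\log(1/I(T))-C .
$$

Hence $\mathbb E\log(\rho^2/I(T))\le C$. Together these two bounds complete part (i).

### 5.4 Pulsed containment

Now suppose containment is not steady at $S^*$, and put $L=\rho^{-1/2}$.

**The policy.** After phase 1 above, alternate $q^1$ and then $q^2$ with period $L$. Use the proportions that attain $K^*$, but transfer a fixed time $A$ in each period from $q^2$ to $q^1$.

For large $A$, Lemma 2 gives $I\le C\rho e^{-n}$ in period $n$. Thus $|S-S^*|=O(\rho L)$, which contributes $O(L)$ to $R$. The integral of $\kappa-K^*$ over one period, discounted to its start, is at most $C(1+\rho L^2)$. Summing over periods gives $R\le C\rho^{-1/2}$.

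**Separating the two regimes.** Let $\omega=\Theta_{\Lambda^*}-K^*\ge0$, and consider the compact set

$$
\mathcal N=\{(q,\zeta)\in[0,1]^6\times\mathcal J:\ \kappa+\Lambda^*\max(g_m,g_o)=K^*\}.
$$

On $\mathcal N$ we have $g_m=g_o=g$, because $\mathcal L\ge0$ and $g$ is an average of $g_m,g_o$ with positive weights. Also $g\ne0$ there, since containment is not steady.

For fixed $\zeta$, the slice of $\mathcal N$ is empty or is the set of minimizers of a convex function. So $g$ has one sign on each slice. The zero set of $\omega$ therefore splits into disjoint compact sets $\mathcal J_+$ and $\mathcal J_-$, according to that sign.

On $[0,1]^6\times\mathcal J_\pm$, the function $\pm\max(g_m,g_o)$ is positive at all points of $\mathcal N$. By compactness, there are $\varepsilon\in(0,\Lambda^*)$ and disjoint open neighborhoods $U_\pm$ of $\mathcal J_\pm$ with

$$
\Theta_{\Lambda^*\pm\varepsilon}\ge K^*+c_0\ \text{ on }U_\pm,\qquad\omega\ge c_0\ \text{ on }\mathcal J\setminus(U_+\cup U_-).
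$$

**The lower bound.** Take any policy, and let $\chi$ be given by Lemma 1 for $S^*$ and $\Lambda^*$. Consider a window $[s,s+L]$.

If $\zeta$ lies outside $U_+\cup U_-$ at some time in the window, its Lipschitz continuity gives $\int(\chi-K^*)\ge\int\omega\ge c_0$. Otherwise $\zeta$ stays in one of the two sets. Comparing Lemma 1 at $\Lambda^*$ and at $\Lambda^*\pm\varepsilon$ then gives

$$
\int_s^{s+L}(\chi-K^*)+\varepsilon\Big|\log\frac{I(s)}{I(s+L)}\Big|+C+C\int_s^{s+L}|H-S^*|\ \ge\ c_0L .
$$

In either case, for large $L$,

$$
\int_s^{s+L}\big(\chi-K^*+|H-S^*|\big)+\frac1L\log\frac1{I(s)I(s+L)}\ \ge\ c_0 .
$$

Integrate over $s\in[0,1/\rho]$ and divide by $L$. Since $|H-S^*|\le C(I+Z)$,

$$
\int_0^\infty e^{-\rho t}\big(\chi-K^*+\rho\log(1/I)\big)\,dt\ \ge\ c_0\rho^{-1/2}-C(1+\mathcal Z).
$$

On the other hand, (9), (13) and Lemma 1 give

$$
R=\int_0^\infty e^{-\rho t}\big(\chi-K^*+\Lambda^*\rho\log(1/I)\big)\,dt+O(1+\mathcal Z).
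$$

Thus $R\ge c_0\rho^{-1/2}-C(1+\mathcal Z)$. By (17), $1+\mathcal Z\le CR$ for small $\rho$. Hence $R\ge c_0\rho^{-1/2}$, which proves part (ii).

### 5.5 Both cases occur

If $\alpha=\gamma$, then $g=r_m+r_o-\gamma$ is affine in $q$. Any mixture can be replaced by its average, so containment is steady.

For the other case, take $c/\tau^*=1$, $\beta=6$, $\gamma=1$, $\alpha=3$, $N=(\frac13,\frac23)$ and $S=(\frac13,\frac13)$. First consider the limiting case $\epsilon_h=\epsilon_i=1$, with healthy trees assessed as $\hat h$ and all others as $\hat i$. Then $r_j\in[0,2]$, $d_j\in[1,3]$ and

$$
\kappa=(3+d_o-r_m-r_o)/6 .
$$

A coverage with $g\le0$ has $r_m/d_m+r_o/d_o\le1$. This implies $r_o\le d_o-r_m/3$, so $\kappa\ge5/18$.

Now take $(d_m,d_o)=(3,1)$. The choices $r=(2,0)$ and $r=(2,2)$ give $(\kappa,g)=(\frac13,-1)$ and $(0,\sqrt5)$. With weights $\frac34$ and $\frac14$, the mean growth is negative and the mean cost is $\frac14<\frac5{18}$.

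By continuity and compactness, this gap persists at nearby parameters satisfying our standing assumptions and (7). A small initial infestation makes $S^*$ close to $S$. This completes the proof of Theorem 4. ∎

### 5.6 Other owner behavior

For $v>v_1$, inequality (15) holds along every coverage path satisfying (9), with $v_1$ in place of $v_0$. The lower bounds on $R$ use nothing else about owners. The policies we constructed need only that free treatment is accepted and that the full price is refused when $I$ is small. This proves the extension stated after Theorem 4.

## 6 EAB case study calculations

**Intact forests.** Let $S=N$ and $\alpha\ge\gamma$. Let $\Phi(p)$ be the largest $P_{ji}$ compatible with $P_{jh}=p$. It is concave and nondecreasing. As in the Neyman–Pearson lemma, it is attained by covering classes in decreasing order of $P(\sigma\mid i)/P(\sigma\mid h)$.

For a coverage with growth rate $g$, put

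$$
\varphi(p)=\frac{\beta(1-\epsilon_hp)}{g+\gamma+(\alpha-\gamma)\epsilon_i\Phi(p)} .
$$

Where its denominator is positive, $\varphi$ is a product of two positive, nonincreasing convex functions, and so is convex. With $\bar p=\sum_jN_jP_{jh}$, the eigenvalue equation gives $1\ge\sum_jN_j\varphi(P_{jh})\ge\varphi(\bar p)$. Thus

$$
g\ge\beta(1-\epsilon_h\bar p)-\gamma-(\alpha-\gamma)\epsilon_i\Phi(\bar p),
$$

with equality when both ownerships use the same ordered coverage. The right side is convex and decreasing in $\bar p$, and $\kappa=c\bar p/\tau^*$. Hence $K(N)$ is $c/\tau^*$ times the least $\bar p$ at which the right side is at most zero.

**Numerical values.** For EAB the order is $\hat i,\hat d,\hat h$. Covering the first two classes and a fraction $x$ of the third gives

$$
g=0.4148-1.0348x,\qquad\kappa=\tfrac{250}3(0.11+0.89x).
$$

So $38.89<K(N)<38.90$, with a multiplier below $71.7$.

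We have $\bar\beta=0.03$, $\bar\gamma=0.15$, $\bar d=0.65$ and $\nu=0.62$. By proportionality of the initial data, $S^*=|S^*|N$. Moreover $1-|S^*|\le0.01\,\bar\gamma/\nu<0.0025$.

Inequality (12) now gives $K^*\ge38.5$. The coverage that is optimal at $N$ still has $g\le0$ at $S^*$, where it costs less than $39.2$. Finally, $\bar\Lambda<73$ and $\Gamma<1.12$, so $v_1<1.12\,(83.4+73/0.4)<300$.
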